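# Doubly Transitive Codes Achieve Capacity on Erasure Channels at Every Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Pfister proved that doubly transitive linear codes achieve capacity on erasure channels under bit-MAP decoding if their rates converge to a number strictly between 0 and 1. This paper removes the assumption on the rate. A sequence of doubly transitive $(N,K)$ codes achieves capacity, with the gap measured relative to $\min(K,N-K)$, if and only if $\min(K,N-K)\to\infty$. Over a fixed field, this covers every sequence of growing length apart from codes of dimension $0$, $1$, $N-1$ or $N$.

Double transitivity can also be weakened. A sequence of transitive codes of rate $R$ achieves capacity whenever $\Delta\min(R,1-R)\to\infty$, where $\Delta$ is the size of the smallest orbit of a point stabilizer on the remaining points. No constant lower bound on this product is sufficient. The proof combines Bourgain's description of coarse thresholds with the linear structure of erasure decoding.

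**Index Terms.** BCH codes, capacity-achieving codes, cyclic codes, erasure channels, EXIT functions, MAP decoding, Reed–Muller codes, sharp thresholds.

## I. Introduction

A linear code of length $N$ and dimension $K$ cannot be decoded from fewer than $K$ symbols. Equivalently, it cannot correct more than $N-K$ erasures. Random codes approach this limit at every rate.

Kumar and Pfister [1] and, independently, Kudekar, Mondelli, Şaşoğlu and Urbanke [2] discovered that symmetry can replace randomness (see also [3]). If the rates $R=K/N$ converge to a limit in $(0,1)$, then doubly transitive codes achieve capacity under bit-MAP decoding. Kumar, Calderbank and Pfister [4] later showed that, at such rates, it is enough to have transitivity and $\Delta\to\infty$. Here $\Delta$ is the smallest size of an orbit of the stabilizer of one coordinate on the other coordinates.

When the rate tends to 0 or 1, the meaningful question is the one posed by Abbe, Shpilka and Wigderson [5]. A low-rate code should be decodable from $(1+\epsilon)K$ random symbols, and a high-rate code should correct $(1-\epsilon)(N-K)$ random erasures. Both requirements ask for a gap to capacity of $\epsilon\kappa/N$, where
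$$\kappa=\min(K,N-K).$$
Our main result answers this question for bit-MAP decoding.

**Theorem.** *A sequence of transitive linear codes with $\Delta\min(R,1-R)\to\infty$ achieves capacity on the erasure channel under bit-MAP decoding. A sequence of doubly transitive codes achieves capacity if and only if $\kappa\to\infty$.*

The rates need not converge, and the field may vary with the code. Theorem 8 gives an explicit bound that is uniform in all parameters. For rates converging in $(0,1)$, the statement reduces to the bit-MAP theorems of [1] and [4].

Earlier results for extreme rates are of two kinds. The first kind uses symmetry alone. The argument of [1, Sec. V-E] reaches low rates with $R\log N\to\infty$, and the bias-dependent influence inequalities of [6], [7] extend it to $\kappa=N^{1-o(1)}$.

The second kind is specific to the Reed–Muller codes $\mathrm{RM}(v,m)$ and gives the stronger conclusion of vanishing block error. The ranges $v=o(m)$ and $m-v=o(\sqrt{m/\log m})$ are treated in [5]. They were extended to $v\le\gamma m$ in [8] and to $m-v\le\gamma m$ in [9], for small constants $\gamma>0$. At constant rate, Reed–Muller codes are now known to have gap $N^{-1/2+o(1)}$ [10], and [11] gives a general criterion for passing from bit to block decoding. To our knowledge, no result for general doubly transitive codes was available when $\kappa\le N^{1-c}$.

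There is a reason for this barrier. At polynomially small densities, a monotone property can have equal influences and still have a coarse threshold. Containing a triangle is the standard example. The proof must therefore use more than monotonicity and symmetry.

We use the fact that undecoded symbols fall into classes whose members are decoded at the same moment. If the threshold were coarse, Bourgain's theorem [12] would supply small sets, called boosters, that help to decode a given symbol. We show that boosters must then act on large classes. However, symmetry makes the boosters of different members of a class nearly uncorrelated. A large class thus has many separate chances to be decoded, and it is decoded almost immediately. This contradicts coarseness.

Several ingredients are borrowed. The EXIT function framework is that of [1], [2], [13]. Lemma 4 is a form of Bourgain's theorem, with the quantitative dependence found in [14, Sec. 10.5]. The second-moment calculation for planted sets is familiar from the spread lemma [15]. Composing one local recovery rule with another is a theme of lower bounds for locally correctable codes [16].

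Section II sets up the notation. Section III proves the threshold theorem. Section IV applies it to specific families, and Section V discusses the hypothesis and what remains open.

## II. Preliminaries

Throughout, $\mathcal C$ is a linear code over a finite field, with $0<K<N$ and minimum distance $d$. We write $[N]=\{1,\dots,N\}$, and logarithms are natural. The random set $W_s\subseteq[N]$ contains each element independently with probability $s$.

### A. Permutations of Linear Codes

Let $\mathcal G$ be the group of coordinate permutations that preserve $\mathcal C$. We always assume that $\mathcal G$ is transitive. Let $\Delta$ be the smallest size of an orbit of the stabilizer of $j$ on $[N]\setminus\{j\}$. This number does not depend on $j$. Put
$$\Theta=\Delta\min(R,1-R)=\Delta\kappa/N .$$
The code is doubly transitive exactly when $\Delta=N-1$, and then $\Theta\ge\kappa/2$.

### B. Erasure Probability and the EXIT Function

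A uniform codeword is transmitted, and each symbol is erased independently with probability $p$. The EXIT function $h(p)$ is the probability that symbol $j$ is not determined by the other received symbols. It is increasing in $p$ and independent of $j$.

The bit and block erasure probabilities under MAP decoding satisfy
$$P_b(p)=p\,h(p),\qquad P_B(p)\le N P_b(p)/d. \tag{1}$$
The inequality holds because a block failure leaves at least $d$ symbols undetermined.

### C. Closure and Parallel Classes

Let $v_1,\dots,v_N$ be the columns of either a generator matrix or a parity-check matrix of $\mathcal C$. For $A\subseteq[N]$, let $\operatorname{rk}(A)$ be the rank of the columns in $A$. Let $\operatorname{cl}(A)$ be the set of all $j$ such that $v_j$ lies in their span. Both notions are invariant under $\mathcal G$. Put $r=\operatorname{rk}([N])$ and
$$g(s)=\Pr\big(j\in\operatorname{cl}(W_s\setminus\{j\})\big).$$

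For a generator matrix, regard $W_s$ as the set of received positions. Then $r=K$ and $h(p)=1-g(1-p)$. For a parity-check matrix, regard $W_s$ as the set of erased positions. Then $r=N-K$ and $h(p)=g(p)$. Passing from one matrix to the other replaces $g(s)$ by $1-g(1-s)$.

Transitivity and $0<K<N$ imply that $g(0)=0$, $g(1)=1$, and $0<g(s)<1$ for $0<s<1$.

For $j\notin\operatorname{cl}(A)$, the *class* of $j$ is
$$\Pi_j(A)=\{t: j\in\operatorname{cl}(A\cup\{t\})\}.$$
For $j\in\operatorname{cl}(A)$, put $\Pi_j(A)=\emptyset$. A class consists of the columns that are nonzero and proportional to one another modulo the span of $A$. Hence the classes partition $[N]\setminus\operatorname{cl}(A)$. Moreover, if $A\subseteq B$, then $\operatorname{cl}(B)$ contains either all or none of each class of $A$.

**Proposition 1.** *The following statements hold.*

*a) For every $B\subseteq[N]$,*
$$\int_0^1\mathbb E\,\big|\operatorname{cl}(W_x\cup B)\setminus\operatorname{cl}(W_x)\big|\,dx\le|B|.$$

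*b) For $t\neq j$, $\ \Pr(t\in\Pi_j(W_s))\le g'(s)/\Delta$.*

*c) For every $F\subseteq[N]$, $\ \operatorname{rk}(F)\ge r|F|/N$.*

*d) For $0<s\le1$, $\ 1-\dfrac{r}{sN}\le g(s)\le\dfrac{sN}{r}$.*

*Proof.* Differentiating one coordinate at a time gives
$$\frac{d}{dx}\mathbb E\operatorname{rk}(W_x\cup B)=\sum_i\Pr\big(i\notin\operatorname{cl}((W_x\setminus\{i\})\cup B)\big)=\frac{N-\mathbb E|\operatorname{cl}(W_x\cup B)|}{1-x}. \tag{2}$$
Subtract the same identity with $B=\emptyset$ and integrate. Since $0\le\operatorname{rk}(W_x\cup B)-\operatorname{rk}(W_x)\le|B|$, this proves a).

By the Margulis–Russo formula, $g'(s)$ is the sum over $t\ne j$ of the probability that $t$ is pivotal for the event $j\in\operatorname{cl}(W_s\setminus\{j\})$. These probabilities are constant on the orbits of the stabilizer of $j$, so each is at most $g'(s)/\Delta$. Every $t\in\Pi_j(W_s)\setminus\{j\}$ is pivotal, which proves b).

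For c), apply a uniform element of $\mathcal G$ to a fixed basis of columns. The image meets $F$ in an independent set of expected size $r|F|/N$.

For d), equation (2) with $B=\emptyset$ gives the area theorem
$$\mathbb E\operatorname{rk}(W_s)=N\int_0^s(1-g(x))\,dx.$$
The left side is at most $r$, and the right side is at least $sN(1-g(s))$. For the other inequality, c) gives
$$sN\ge\mathbb E\operatorname{rk}(W_s)\ge (r/N)\,\mathbb E|\operatorname{cl}(W_s)|\ge r\,g(s).\qquad∎$$

### D. Capacity-Achieving Codes

**Definition 2.** A sequence of codes *achieves capacity under bit-MAP decoding* if, for every $\epsilon\in(0,1/2]$,
$$h(1-R-\epsilon\kappa/N)\to0 .$$
It *achieves capacity under block-MAP decoding* if the same holds with $P_B$ in place of $h$.

We use $h=P_b/p$ because $P_b\to0$ is automatic when $p\to0$. The definition requires that almost all of the erased symbols be recovered. For rates converging in $(0,1)$, it agrees with the definition in [1].

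## III. Sharp Thresholds at Arbitrary Density

Fix one of the two matrices, a density $0<s\le1/2$ and an integer $k\ge1$. Write $W=W_s$ and $\sigma^2=g(s)(1-g(s))$.

### A. Boosters

**Definition 3.** A *booster family* is a family of random sets $T_j\subseteq[N]\setminus\{j\}$, $j\in[N]$, independent of $W$, with the following properties:

1. $|T_j|\le k$.
2. $\Pr(A\subseteq T_j)\le(2s)^{|A|}$ for every $A\subseteq[N]$.
3. $\pi(T_j)$ has the law of $T_{\pi(j)}$ for every $\pi\in\mathcal G$.

Its *strength* is $\tau=\mathbb E\,e_j(W)$, where
$$e_j(A)=\Pr\big(j\in\operatorname{cl}(A\cup T_j)\setminus\operatorname{cl}(A)\big).$$

**Lemma 4.** *There is an absolute constant $C_0$ such that, if $s\,g'(s)\le k\sigma^2/2$, then a booster family of strength $\tau\ge\frac12\sigma^2e^{-C_0k^2}$ exists.*

*Proof.* See the Appendix. ∎

We will repeatedly *plant* a set. For a fixed set $B$, the law of $W_u\cup B$ has density $u^{-|B|}\mathbf 1\{B\subseteq W_u\}$ with respect to the law of $W_u$. The inner product of two such densities is
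$$u^{-|B\cap B'|}\le\sum_{A\subseteq B}u^{-|A|}\,\mathbf 1\{A\subseteq B'\}. \tag{3}$$

### B. Boosters Act on Large Classes

The first part of the next lemma shows that boosters exist only when $s$ is small. The second part shows that they then act on large classes.

**Lemma 5.** *Every booster family satisfies*

*a) $\tau\le k\,s^{1-k}g'(s)/\Delta$;*

*b) for every $L>0$,*
$$\mathbb E\big[e_j(W)\,\mathbf 1\{|\Pi_j(W)|>L\}\big]\ge\frac{\tau^4}{2k^23^k}-2Ls .$$

*Proof.* List the elements of $T=T_j$ as $t_1<t_2<\cdots$, and put $B_l=\{t_1,\dots,t_{l-1}\}$. If $j\in\operatorname{cl}(W\cup T)\setminus\operatorname{cl}(W)$, then $t_l\in\Pi_j(W\cup B_l)$ for some $l\le|T|$.

For fixed $T$ and $l$, planting and Proposition 1(b) bound the probability of this last event by $s^{1-k}g'(s)/\Delta$. Summing over $l$ proves a).

For b), let $T'$ be an independent copy of $T$. With probability $\mathbb E\,e_j(W)^2\ge\tau^2$, the index $j$ lies outside $\operatorname{cl}(W)$ but inside both $\operatorname{cl}(W\cup T)$ and $\operatorname{cl}(W\cup T')$. Hence there is a fixed $l\le k$ for which
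$$\Pr\big(|T|\ge l,\ t_l\in\Pi_j(W\cup B_l),\ j\in\operatorname{cl}(W\cup B_l\cup T')\big)\ge\tau^2/k .$$
Define
$$U_t(W)=\mathbb E_T\big[\mathbf 1\{|T|\ge l,\ t_l=t,\ B_l\subseteq W\}\,s^{1-l}\big].$$
By planting, the preceding inequality becomes
$$\mathbb E\Big[e_j(W)\sum_{t\in\Pi_j(W)}U_t(W)\Big]\ge\tau^2/k. \tag{4}$$

Inequality (3) and property 2 of Definition 3 give two second-moment bounds. In both, $\mathbb E_T$ is restricted to the event $|T|\ge l$:
$$\mathbb E\Big(\sum_tU_t\Big)^2\le\mathbb E_T\sum_{A\subseteq B_l}s^{-|A|}\Pr(A\subseteq T')\le3^k,$$
$$\sum_t\mathbb E\,U_t^2\le\mathbb E_T\sum_{A\subseteq B_l}s^{-|A|}\Pr(A\cup\{t_l\}\subseteq T')\le2s\,3^k .$$
The factor $2s$ in the second bound arises because the two copies must share their $l$th element.

Let $E$ denote the left side of b). Apply Cauchy–Schwarz to (4), separately on two events. The event $|\Pi_j(W)|\le L$ contributes at most $\sqrt{2Ls\,3^k}$. Since $e_j^2\le e_j$, its complement contributes at most $\sqrt{3^kE}$. Therefore
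$$\tau^4/k^2\le2\cdot3^k(2Ls+E).\qquad∎$$

### C. Large Classes Are Decoded Quickly

The following upper bound on the same quantity is the main step of the proof.

**Lemma 6.** *Let $0<\rho<1/2$ and $L,\lambda>0$, and put $\alpha=(3/\rho)^k$. Every booster family satisfies*
$$\mathbb E\big[e_j(W)\,\mathbf 1\{|\Pi_j(W)|>L\}\big]\le g(s+2\rho s)-g(s)+2\rho s+\sqrt{\frac\lambda L}+\frac\alpha\lambda+\frac{k}{\rho s}\sqrt{\frac{\alpha}{\lambda\Delta}} .$$

*Proof.* By Proposition 1(a), there is an $a\in[s+\rho s,\,s+2\rho s]$ such that
$$\mathbb E\,\big|\operatorname{cl}(W_a\cup T_i)\setminus\operatorname{cl}(W_a)\big|\le\frac{k}{\rho s}. \tag{5}$$
By symmetry, the same $a$ works for all $i$. Let $V$ be an independent random set of density $u=(a-s)/(1-s)\ge\rho s$. Then $W\cup V$ has the law of $W_a$.

*Step 1: the covariance of the boosters.* Let $Z_i(V)$ be the density of the law of $V\cup T_i$ with respect to the law of $V$. Then $\mathbb EZ_i=1$, and (3) gives
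$$\mathbb EZ_i^2\le(1+2s/u)^k\le\alpha .$$
Let $\Gamma$ be the covariance matrix of $(Z_1,\dots,Z_N)$. Let $Q$ be the orthogonal projection onto the sum of its eigenspaces with eigenvalue greater than $\lambda$.

The matrix $\Gamma$ is $\mathcal G$-invariant. So is $Q$, because it is a polynomial in $\Gamma$. Transitivity gives
$$Q_{jj}=\frac{\operatorname{rank}Q}{N}\le\frac{\operatorname{tr}\Gamma}{\lambda N}\le\frac\alpha\lambda. \tag{6}$$
Also, $\sum_iQ_{ij}^2=Q_{jj}$, and $i\mapsto Q_{ij}$ is constant on the orbits of the stabilizer of $j$. Hence
$$|Q_{ij}|\le\sqrt{\alpha/(\lambda\Delta)}\qquad(i\ne j). \tag{7}$$

*Step 2: one class.* Fix $W$. Put $F_j(V)=\mathbf 1\{j\in\operatorname{cl}(W\cup V)\}$ and
$$M_{ji}=\mathbb E_V[F_j\,(Z_i-1)]=\Pr\big(j\in\operatorname{cl}(W\cup V\cup T_i)\setminus\operatorname{cl}(W\cup V)\,\big|\,W\big)\in[0,1].$$
Let $\Pi$ be a class of $W$ with $|\Pi|>L$. All $j\in\Pi$ have the same function $F_j=F$, and hence the same row $y=(M_{ji})_i$. Therefore
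$$\sum_{j\in\Pi}M_{jj}=\langle y,\mathbf 1_\Pi\rangle=\langle y,(I-Q)\mathbf 1_\Pi\rangle+\langle y,Q\mathbf 1_\Pi\rangle .$$

Write $x=(I-Q)\mathbf 1_\Pi$. By Cauchy–Schwarz, the first term is
$$\mathbb E_V\Big[F\sum_ix_i(Z_i-1)\Big]\le\sqrt{x^{\mathsf T}\Gamma x}\le\sqrt{\lambda|\Pi|}\le|\Pi|\sqrt{\lambda/L}.$$
By (6) and (7), the second term is
$$\sum_{j\in\Pi}\sum_iM_{ji}Q_{ij}\le|\Pi|\frac\alpha\lambda+\sqrt{\frac{\alpha}{\lambda\Delta}}\sum_{j\in\Pi}\sum_iM_{ji}.$$

*Step 3: averaging.* Sum over all classes with more than $L$ elements, take the expectation over $W$, and divide by $N$. By (5), $\mathbb E\sum_{j,i}M_{ji}\le Nk/(\rho s)$. Transitivity then gives
$$\mathbb E\big[M_{jj}\,\mathbf 1\{|\Pi_j(W)|>L\}\big]\le\sqrt{\frac\lambda L}+\frac\alpha\lambda+\frac{k}{\rho s}\sqrt{\frac{\alpha}{\lambda\Delta}} .$$
Finally, monotonicity of the closure implies
$$e_j(W)\le M_{jj}+\Pr\big(j\in\operatorname{cl}(W\cup V)\setminus\operatorname{cl}(W)\,\big|\,W\big).$$
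Since $\Pr(j\in\operatorname{cl}(W_x))=x+(1-x)g(x)$, the last term has expectation at most $(a-s)+g(a)-g(s)$. The lemma follows from $a\le s+2\rho s$. ∎

### D. The Threshold

Fix an absolute constant $C_1\ge3$ such that, for all $k\ge1$,
$$\tau\ge\tfrac12e^{-k-C_0k^2}\quad\Longrightarrow\quad\frac{\tau^4}{2k^23^k}\ge e^{-C_1k^2}.$$
We now allow $s>1/2$.

**Proposition 7.** *There is an absolute constant $c_1>0$ with the following property. Suppose that $k=\lfloor c_1(\log\Theta)^{1/4}\rfloor\ge1$, and put $\omega=e^{C_1k^2}$. If $\kappa/(2N)\le s\le3/4$ and $\sigma^2\ge e^{-k}$, then*
$$s\,g'(s)\ge\frac k2\,\sigma^2\qquad\text{or}\qquad g\Big(s+\frac{2s}{\omega^2}\Big)-g(s)\ge\frac1{2\omega}.$$

*Proof.* Suppose that the first alternative fails, and assume for now that $s\le1/2$. Lemma 4 gives a booster family with $\tau^4/(2k^23^k)\ge1/\omega$. In particular, $\tau\ge k^2/\omega$.

Since $s\,g'(s)\le k$, Lemma 5(a) yields $s^{-k}\ge\Delta/\omega\ge\Theta/\omega$. We also have $\log\Theta\ge k^4/c_1^4$. If $c_1^4\le1/(2C_1)$, it follows that
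$$\log\frac1s\ge\frac{k^3}{2c_1^4}>\log4. \tag{8}$$

If instead $1/2<s\le3/4$, use the other matrix at density $1-s$. The value of $\sigma^2$ is unchanged, and $(1-s)g'(s)\le s\,g'(s)$. Thus (8) holds with $1-s$ in place of $s$, which contradicts $1-s\ge1/4$. So $s\le1/2$, and (8) holds.

Apply Lemmas 5(b) and 6 with
$$\rho=\omega^{-2},\qquad L=\frac1{\omega^2s},\qquad\lambda=\frac1{\omega^6s}.$$
Together they give
$$g(s+2\rho s)-g(s)\ge\frac1\omega-\frac4{\omega^2}-\alpha\omega^6s-k\omega^5\sqrt{\frac{\alpha}{s\Delta}} .$$
Here $\alpha=(3\omega^2)^k=e^{O(k^3)}$, where the implied constant does not depend on $c_1$. On the other hand, $s$ satisfies (8), and $s\Delta\ge\Theta/2\ge\frac12e^{k^4/c_1^4}$.

If $c_1$ is small enough, each of the last two terms is therefore at most $\omega^{-2}$. Since $\omega>12$, the right side is at least $1/(2\omega)$. ∎

**Theorem 8.** *There is an absolute constant $c>0$ such that the following holds for every transitive linear code with $\Theta\ge1$ and every $\epsilon\in(0,1/2]$. With*
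$$\delta=\frac{26}{\epsilon}\exp\big(-c\,\epsilon\,(\log\Theta)^{1/4}\big),$$
*we have*
$$h\Big(1-R-\frac{\epsilon\kappa}N\Big)\le\delta\qquad\text{and}\qquad h\Big(1-R+\frac{\epsilon\kappa}N\Big)\ge1-\delta .$$

*Proof.* Choose the matrix for which $r=\kappa$. Take $k$ and $\omega$ as in Proposition 7, and put $c=c_1/12$. Then $\delta'=(24/\epsilon)e^{-\epsilon k/12}\le\delta$. By Section II-C, it suffices to prove
$$g\big((1-\epsilon)r/N\big)\le\delta',\qquad1-g\big((1+\epsilon)r/N\big)\le\delta'. \tag{9}$$
We may assume that $\delta'<1$. Then $k\ge1$ and $e^{-k}<\epsilon/24$.

Put $\rho=\omega^{-2}$, and extend $g$ by $g(s)=1$ for $s>1$. We have
$$\int_{\mathbb R}\big[g(e^{x+2\rho})-g(e^x)\big]\,dx=2\rho .$$
By Markov's inequality, the second alternative of Proposition 7 holds only for a set of values $x=\log s$ of measure at most $4/\omega\le4e^{-k}\le\epsilon/6$.

Consider the increasing function
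$$\Lambda(x)=\log\frac{g(e^x)}{1-g(e^x)},$$
whose derivative is $s\,g'(s)/\sigma^2$. Suppose that $[s_1,s_2]\subseteq[r/(2N),3/4]$, that $\log(s_2/s_1)\ge\epsilon/3$, and that $g$ and $1-g$ are both at least $2e^{-k}$ on this interval. Then $\sigma^2\ge e^{-k}$ throughout, and Proposition 7 gives
$$\Lambda(\log s_2)-\Lambda(\log s_1)\ge\frac k2\Big(\frac\epsilon3-\frac\epsilon6\Big)=\frac{\epsilon k}{12}. \tag{10}$$

For the first inequality in (9), take $s_1=(1-\epsilon)r/N$ and $s_2=(1-\epsilon/2)r/N$. Proposition 1(d) gives $1-g(s_2)\ge\epsilon/2$. Either $g(s_1)<2e^{-k}\le\delta'$, or (10) applies and gives $g(s_1)\le(2/\epsilon)e^{-\epsilon k/12}$.

For the second, take $s_1=(1+\epsilon/2)r/N$ and $s_2=(1+\epsilon)r/N$. Proposition 1(d) gives $g(s_1)\ge\epsilon/3$. Either $1-g(s_2)<2e^{-k}\le\delta'$, or (10) applies and gives $1-g(s_2)\le(3/\epsilon)e^{-\epsilon k/12}$. ∎

**Corollary 9.** *Consider a sequence of transitive linear codes with $\Theta\to\infty$.*

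*a) It achieves capacity under bit-MAP decoding.*

*b) For fixed $\epsilon$, at $p=1-R-\epsilon\kappa/N$, the affine space of codewords consistent with the channel output has expected dimension $o(\kappa)$.*

*c) If also $\log\big(1+(N-K)/d\big)=o\big((\log\Theta)^{1/4}\big)$, then it achieves capacity under block-MAP decoding.*

*Proof.* Part a) is immediate from Theorem 8.

For b), Proposition 1(c), applied to the closure of the received positions, bounds the expected dimension by $KP_b\le Kh$. The dimension is also at most the number of undetermined symbols, whose expectation is $pNh\le(N-K)h$. Hence the expected dimension is at most $\kappa h$.

For c), inequality (1) gives $P_B\le(N-K)h/d$, and Theorem 8 applies. ∎

## IV. Applications

### A. Doubly Transitive Codes

**Theorem 10.** *A sequence of doubly transitive linear codes achieves capacity under bit-MAP decoding if and only if $\kappa\to\infty$. In particular, over a fixed finite field, every such sequence with $N\to\infty$ and $2\le K\le N-2$ achieves capacity.*

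*Proof.* Sufficiency follows from $\Theta\ge\kappa/2$ and Corollary 9.

For necessity, take $\epsilon=1/2$ and use the matrix of rank $\kappa$. If it is the generator matrix, the relevant density is $s=3\kappa/(2N)\le3/4$, and
$$h=1-g(s)\ge(1-s)^N\ge e^{-3\kappa}.$$
If it is the parity-check matrix, Proposition 1(d) gives $g(2\kappa/N)\ge1/2$. Membership in a closure is always witnessed by at most $\kappa$ elements. Keeping each element of the random set with probability $1/4$ therefore shows that
$$h=g\big(\kappa/(2N)\big)\ge4^{-\kappa}/2 .$$
In both cases, $h\to0$ forces $\kappa\to\infty$.

Finally, suppose that $\kappa\ge2$. If two columns of the matrix of rank $\kappa$ were proportional, double transitivity would make all columns proportional, which is impossible. Over $\mathbb F_q$, this gives $N\le q^\kappa$, so $\kappa\to\infty$. ∎

### B. Reed–Muller and BCH Codes

Affine-invariant codes are doubly transitive [1, Sec. IV-A]. Theorem 10 therefore applies to all of them, including generalized Reed–Muller codes. In particular, it applies to $\mathrm{RM}(v,m)$ for every choice of orders $1\le v=v(m)\le m-2$. For bit-MAP decoding, this fills the interval between the two low-rate regimes compared in [1, Sec. V-E].

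For BCH codes, the minimum distance is large enough to obtain block decoding.

**Corollary 11.** *Binary extended primitive narrow-sense BCH codes achieve capacity under block-MAP decoding whenever $\log\kappa/(\log\log N)^4\to\infty$.*

*Proof.* These codes are affine-invariant. A code of length $N=2^m$ with designed distance $v+1$ has $d\ge v+1$ and $N-K\le mv+1$ [1, Sec. IV-C]. Hence $(N-K)/d\le m$, and Corollary 9(c) applies. ∎

### C. Cyclic Codes

Let $\mathcal C$ be a cyclic code over $\mathbb F_q$ whose length $N$ is a prime not dividing $q$. Let $t$ be the multiplicative order of $q$ modulo $N$.

Multiplication of the coordinate indices by $q$ preserves $\mathcal C$ and fixes $0$. All its other orbits have size $t$, so $\Delta\ge t$. Also, $x^N-1$ is the product of $x-1$ and irreducible factors of degree $t$. Hence $\kappa\ge t$ whenever $2\le K\le N-2$, and then $\Theta\ge t^2/N$.

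**Corollary 12.** *Along any sequence of primes $N$ with $t/\sqrt N\to\infty$, all cyclic codes with $2\le K\le N-2$ achieve capacity under bit-MAP decoding, whatever their rates.*

## V. Discussion

### A. Conditions of Theorem 8

The condition $\Theta\to\infty$ cannot be replaced by a constant lower bound, even if $\Delta\to\infty$ and $\kappa\to\infty$.

To see this, fix $t\ge1$. Take a direct sum of many copies of the Reed–Solomon code of length $n$ and dimension $t$ over $\mathbb F_n$. The resulting code is transitive, with $\Delta=n-1$ and $\Theta\to t$ as $n\to\infty$. At $p=1-(1+\epsilon)R$,
$$h(p)=\Pr\big(\mathrm{Bin}(n-1,(1+\epsilon)t/n)<t\big)\longrightarrow\Pr\big(\mathrm{Poisson}((1+\epsilon)t)<t\big)>0 .$$
For $t=1$, binary repetition codes give the same example. Thus the condition $\Delta\to\infty$ of [4] does not suffice at vanishing rates.

The proof uses $\mathcal G$ only through its invariance of the rank function. It therefore applies unchanged when $\mathcal G$ is the group of permutations induced by the monomial automorphisms of the code.

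### B. What Is Not Proved

Two stronger statements remain beyond this argument.

The first is block-MAP decoding for all doubly transitive codes at all rates. Without a bound on the minimum distance, Corollary 9 leaves an ambiguity of dimension $o(\kappa)$. Part c) removes it only when the distance is large.

The second concerns the exponent $1/4$. At constant rate, the bound of [1] has $\log N$ in place of $(\log\Theta)^{1/4}$ and is stronger than Theorem 8. It is natural to expect that $\log\Theta$ is attainable at every rate. Our loss comes from three sources: the factor $e^{-C_0k^2}$ in Lemma 4, the factor $(3/\rho)^k$ in Lemma 6, and the factor $s^{1-k}$ in Lemma 5(a).

## VI. Conclusion

For doubly transitive codes, achieving erasure capacity under bit-MAP decoding requires only that the dimension and the redundancy both grow. For transitive codes, it is enough that the stabilizer orbits be large compared with $1/\min(R,1-R)$. General threshold inequalities do not give these results at polynomially small densities. The additional input is that linearity ties undecoded symbols into large classes, and symmetry then forces those classes to be decoded quickly.

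## Appendix: Proof of Lemma 4

We prove the required form of Bourgain's theorem by restricting to a random set of density $2s$.

Fix $j$. On subsets of $[N]\setminus\{j\}$, consider the monotone function $f(A)=\mathbf 1\{j\in\operatorname{cl}(A)\}$. Until the last paragraph, all sets are subsets of $[N]\setminus\{j\}$.

Let $D_if(A)=f(A\cup\{i\})-f(A\setminus\{i\})$. Let $D_A$ be the composition of the operators $D_i$ for $i\in A$, and put $b(A)=\mathbb E\,D_Af(W)$. The squared $s$-biased Fourier coefficients of $f$ are $\hat f(A)^2=(s(1-s))^{|A|}b(A)^2$. They satisfy [14, Ch. 8]
$$\sum_{A\ne\emptyset}\hat f(A)^2=\sigma^2,\qquad\sum_A|A|\,\hat f(A)^2=s(1-s)g'(s)\le k\sigma^2/2 .$$
From now on, all sums over $A$ are restricted to $1\le|A|\le k$. Markov's inequality gives
$$w:=\sum_As^{|A|}b(A)^2\ge\sigma^2/2 .$$

Let $X$ be a random set of density $2s$, and realize $W$ as a uniform subset of $X$. The restriction of $f$ to the subsets of $X$ has Fourier–Walsh coefficients
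$$c_X(A)=2^{-|A|}\,\mathbb E[D_Af(W)\mid X],\qquad A\subseteq X.$$
Since $D_Af$ does not depend on the coordinates in $A$,
$$\mathbb E\sum_{A\subseteq X}c_X(A)\,b(A)=w,\qquad\mathbb E\sum_{A\subseteq X}b(A)^2\le2^kw. \tag{11}$$

For $i\in X$, put $I_i=\mathbb E[D_if(W)\mid X]$. Then
$$\mathbb E\sum_{i\in X}I_i=2s\,g'(s)\le4kw .$$
Define
$$\eta=(64k\,6^k)^{-2},\qquad m=\lceil64k\,2^k/\eta\rceil,\qquad J=\{i\in X:I_i\ge\eta\}.$$
We discard two parts of the first sum in (11).

*Sets not contained in $J$.* By the Bonami–Beckner inequality [14, Ch. 9], a function $\varphi$ on the uniform cube has Fourier weight at most $3^k\|\varphi\|_{4/3}^2$ in degrees up to $k$. Applying this to the $\{0,1\}$-valued function $D_if$ gives
$$\sum_{A\subseteq X,\ A\ni i}c_X(A)^2\le3^kI_i^{3/2}.$$
Summing over $i\in X\setminus J$, we obtain
$$\mathbb E\sum_{A\subseteq X,\ A\not\subseteq J}c_X(A)^2\le3^k\sqrt\eta\cdot4kw .$$
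By Cauchy–Schwarz and (11), these sets contribute at most $w\,(4k\,6^k\sqrt\eta)^{1/2}=w/4$ in absolute value.

*The event $|J|>m$.* This event has probability at most $4kw/(\eta m)$. Also, $\sum_Ac_X(A)^2\le1$. By Cauchy–Schwarz and (11), it contributes at most $w\,(4k\,2^k/(\eta m))^{1/2}\le w/4$ in absolute value.

For each $X$, at most $m^k$ terms remain, and $|c_X(A)|\le1$. With the convention that an empty maximum is $0$, it follows that
$$\mathbb E\max_{A\subseteq X,\ 1\le|A|\le k}|b(A)|\ge\frac{w}{2m^k}\ge\frac{\sigma^2}{4m^k}.$$

Put $\beta(A)=\mathbb E[f(W\cup A)-f(W)]$. For $1\le|A|\le k$, monotonicity gives
$$|b(A)|\le2^k\,\mathbb E[f(W\cup A)-f(W\setminus A)]\le4^k\beta(A).$$
The second inequality holds because $W\cap A=\emptyset$ with probability at least $2^{-k}$, independently of $W\setminus A$.

Let $T$ maximize $\beta$ among the subsets of $X$ with at most $k$ elements. Since $T\subseteq X$, we have $\Pr(A\subseteq T)\le(2s)^{|A|}$ for every set $A$. Since $m=e^{O(k)}$,
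$$\mathbb E\,\beta(T)\ge\frac{\sigma^2}{4(4m)^k}\ge\sigma^2e^{-C_0k^2}.$$

Finally, take $T$ independent of a fresh set $W\subseteq[N]$. For each $i$, put $T_i=\pi(T)$, where $\pi$ is an independent uniform element of $\{\pi\in\mathcal G:\pi(j)=i\}$. These sets form a booster family. Its strength is $(1-s)\,\mathbb E\beta(T)$, where the factor $1-s\ge1/2$ is the probability that $j\notin W$. ∎
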